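# Random Geometric Networks Become Localizable as Soon as Their Minimum Degree Allows

Claude

*Autonomous unpublished manuscript*

**Abstract**—A network in $\mathbb R^d$ cannot be localized from range measurements while some node has fewer than $d+1$ neighbors. This paper shows that in a large random network this is the last obstruction to disappear. Place $n$ nodes independently in a bounded Lipschitz region of dimension $d\ge2$, with any continuous positive density, and let the measurement range grow. For each $k\le c\log n$, with high probability the link that raises the minimum degree to $k$ also makes the network $k$-connected, rigid in $\mathbb R^k$ and globally rigid in $\mathbb R^{k-1}$. For $k=d+1$, the positions can then be computed exactly in nearly linear time. In the unit square this determines the rigidity and global rigidity thresholds, which Jackson, Servatius and Servatius left open. The logarithmic range of $k$ is optimal in order: on the torus, for $\log n\ll k\ll n^{1/(d+1)}$, rigidity needs twice the mean degree that the minimum degree condition does.

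## I. Introduction

Many wireless systems infer the positions of their devices from the distances between nearby pairs. Before accuracy can be discussed, one has to know whether the measured distances determine the positions at all, and whether the positions can be computed. Both properties depend on the measurement range, which is limited by the transmit power.

These questions belong to rigidity theory [1], [2]. A network is *rigid* if its distances allow no continuous deformation, and *globally rigid* if they determine it up to congruence. Computing the positions is NP-hard in general, even for globally rigid networks [2]. It is easy for *lateration* networks, whose nodes can be located one after another from neighbors located earlier.

For $n$ uniform nodes in the unit square with range $r$, Aspnes et al. proved that lateration succeeds when $nr^2\ge(8+\epsilon)\log n$ [2]. Javanmard and Montanari proved exact recovery by semidefinite programming in the cube, with another large constant [3]. Sharper, non-constructive bounds come from connectivity. Penrose showed that, for fixed $k$, a random geometric graph in the cube becomes $k$-connected when its minimum degree reaches $k$ [4]. Every 6-connected graph is globally rigid in the plane [5], so $n\pi r^2=\log n+9\log\log n+\omega(1)$ suffices [1], [6]. Jackson, Servatius and Servatius left open how far the coefficient 9 can be lowered, both for rigidity and for global rigidity [6]. In $\mathbb R^m$, Villányi's theorem [7] gives global rigidity in the same way at minimum degree $m(m+1)$, whereas the necessary value is $m+1$.

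For Erdős–Rényi graphs, Lew, Nevo, Peled and Raz closed the corresponding gap [8], and Peled and Peleg treated growing dimension [9]. Their proofs use independent edges and expansion, and geometric networks have neither. In addition, the least connected nodes of a geometric network may lie in the bulk, along the boundary or in a corner. Even for connectivity, the sharp results known to us concern fixed $k$ in cubes, tori, polygons and smooth regions [4], [10], [11], with first-order asymptotics for growing $k$ [10], [12]. Table I compares the sufficient conditions for localization.

**TABLE I. Sufficient conditions in random geometric networks**

| Work | Region | Property | Condition |
|---|---|---|---|
| [2] | Square | Lateration | $n\pi r^2\ge(8\pi+\epsilon)\log n$ |
| [1], [6] | Square | Global rigidity | $n\pi r^2\ge\log n+9\log\log n+\omega(1)$ |
| [3] | Cube | Exact recovery | $r\ge10\sqrt d\,(\log n/n)^{1/d}$ |
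| [4] with [7] | Cube | Global rigidity in $\mathbb R^m$, $m$ fixed | Minimum degree $m(m+1)$ |
| **This paper** | Lipschitz | Lateration and global rigidity in $\mathbb R^m$, $m\le c\log n$; exact recovery for $m=d$ | **Minimum degree $m+1$ (also necessary)** |

We obtain the following results.

- The thresholds for minimum degree, connectivity, rigidity, global rigidity and lateration coincide exactly, with high probability. This holds in every Lipschitz region and for $k$ up to a multiple of $\log n$.
- We prove a volume inequality which shows that a cluster is harder to cut off than a single nearby node. It removes the need to know where the weakest nodes are.
- We give the limit laws of both rigidity thresholds in the square. The coefficients of $\log\log n$ are 1 and 3.
- On the torus we find the sharp rigidity threshold for $\log n\ll k\ll n^{1/(d+1)}$. For $k$ of order $\log n$ in the plane, we exhibit an obstruction that Erdős–Rényi graphs do not have.

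Section II sets up the model. Section III studies the clusters on which lateration stalls, and Section IV derives the thresholds. Section V draws the consequences for localization, and Section VI concludes. Most proofs are in the appendices.

*Notations:* $B(x,r)$ is the closed ball, $v_d$ is the volume of the unit ball, and $T^r=\bigcup_{x\in T}B(x,r)$. We write $|\cdot|$ for norm, volume or cardinality. Logarithms are natural, $a_n\ll b_n$ means $a_n/b_n\to0$, and "w.h.p." means with probability tending to 1. The positive constants $c,C$ may change from line to line and never depend on $n$ or $k$.

## II. System Model and Localizability Thresholds

Fix $d\ge2$. The positions $X_1,\dots,X_n$ are independent with common law $\nu$ on a region $\Omega$.

**Condition 1.** $\Omega$ is either the torus $\mathbb R^d/\mathbb Z^d$ or the closure of a bounded connected open subset of $\mathbb R^d$ with Lipschitz boundary. The law $\nu$ has a density $f$ that is continuous and positive on $\Omega$.

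Lipschitz boundary means that $\Omega$ is locally the epigraph of a Lipschitz function. By compactness, there are $a\in(0,1/8)$ and $h_0\in(0,1/10]$ such that each $z\in\Omega$ has a unit vector $e=e_z$ with

$$B(x+te,\,2at)\subseteq\Omega\qquad\text{for all }x\in\Omega\cap B(z,h_0),\ 0\le t\le h_0. \tag{1}$$

On the torus any $e$ will do, and local arguments take place in a Euclidean chart. For small $r$, (1) gives

$$c\,r^d\le\nu(B(x,r))\le C\,r^d,\qquad x\in\Omega. \tag{2}$$

The network $G(r)$ joins two nodes when their distance is at most $r$.

A graph placed in $\mathbb R^m$ is *infinitesimally rigid* if all node velocities that preserve the edge lengths to first order come from rigid motions. It is *globally rigid* if every placement in $\mathbb R^m$ with the same edge lengths is congruent to it. An abstract graph is rigid, or globally rigid, in $\mathbb R^m$ if its generic placements have the respective property. The dimension $m$ need not equal $d$.

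**Definition 1 (Lateration Graph).** A graph is a *$k$-lateration graph* if its nodes can be ordered so that the first $k$ form a clique and each later node has at least $k$ earlier neighbors.

Let $\rho_k^{\rm deg}$, $\rho_k^{\rm con}$, $\rho_k^{\rm rig}$, $\rho_k^{\rm glob}$ and $\rho_k^{\rm lat}$ be the least $r$ for which $G(r)$, respectively, has minimum degree at least $k$, is $k$-connected, is rigid in $\mathbb R^k$, is globally rigid in $\mathbb R^k$, and is a $k$-lateration graph. Statements about $\rho_{k-1}^{\rm glob}$ assume $k\ge2$. The following facts are known [2], [13].

**Proposition 1.** Let $n\ge k+2$. Each of $\rho_k^{\rm con}$, $\rho_k^{\rm rig}$ and $\rho_{k-1}^{\rm glob}$ lies in $[\rho_k^{\rm deg},\rho_k^{\rm lat}]$. The two rigidity statements hold for every placement in general position, generic or not.

*Proof:* See Appendix A. ∎

It therefore suffices to show that this interval is a single point.

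## III. Stalled Clusters and Their Geometry

### A. Where Lateration Stops

Fix radii $r\le r_1$. A *seed* is a $k$-clique of $G(r)$. Declare the nodes of a seed *active*, and repeatedly activate any node that has at least $k$ active neighbors in $G(r)$. The order of activation is a lateration order of the active nodes.

**Definition 2 (Stalled Cluster).** A *stalled cluster* is a connected component of the subgraph of $G(r_1)$ induced by the nodes that never become active.

If $i$ lies in a stalled cluster $S$, then all its neighbors outside $S$ are active. Hence

$$\text{each }i\in S\text{ has at most }k-1\text{ neighbors in }G(r)\text{ outside }S. \tag{3}$$

A stalled cluster is thus surrounded by a nearly empty shell of width $r$. A node of low degree is surrounded by a nearly empty ball. We now compare the two volumes.

### B. A Shell Inequality

We begin with two points.

**Lemma 1.** There is $c_1>0$ with the following property. Let $r\le h_0/2$, $z\in\Omega$ and $x,y\in\Omega\cap B(z,h_0)$, with $(y-x)\cdot e_z\ge0$. Then

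$$\big|\Omega\cap B(y,r)\setminus B(x,r)\big|\ge c_1\min\{|x-y|,r\}\,r^{d-1}.$$

*Proof:* See Appendix B. ∎

**Proposition 2 (Shell Inequality).** For each $\epsilon\in(0,1)$ there is $g>0$ with the following property. If $r\le h_0/2$ and $T\subseteq\Omega$ is compact with $\epsilon r\le\operatorname{diam}T\le h_0$, then some $x\in T$ satisfies

$$\big|\Omega\cap T^r\setminus T\big|\ \ge\ \big|\Omega\cap B(x,r)\big|+g\,r^d. \tag{4}$$

*Proof:* See Appendix B. ∎

**Remark 1.** Both sides of (4) depend on the boundary near $T$, which may be irregular at every scale. We never evaluate either side. Because $x$ belongs to $T$, the probability of a stalled cluster can be charged to the probability of a low degree at the same place.

## IV. Thresholds in Large Networks

### A. The Minimum Degree Regime

**Theorem 1.** Under Condition 1 there is $c_0=c_0(\Omega,f)>0$ such that, for every integer sequence $1\le k=k(n)\le c_0\log n$, w.h.p.

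$$\rho_k^{\rm deg}=\rho_k^{\rm con}=\rho_k^{\rm rig}=\rho_{k-1}^{\rm glob}=\rho_k^{\rm lat}.$$

We run lateration at a radius slightly below $\rho_k^{\rm deg}$. Put

$$p_r(x)=\mathbb P\{\mathrm{Bin}(n-1,\nu(B(x,r)))\le k-1\},\qquad w(r)=n\int p_r\,d\nu .$$

Thus $w(r)$ is the expected number of nodes of degree below $k$. Appendix C-A gives constants $0<b_0<b_1$, valid for all $k\le\log n$, and a radius $r$ such that

$$w(r)=\sqrt{\log n},\qquad b_0\log n\le nr^d\le b_1\log n. \tag{5}$$

We use this $r$ and $r_1=(b_1\log n/n)^{1/d}$ in Definition 2.

The clusters are treated in three ranges of diameter, a division taken from Penrose's work on connectivity [4], [10]. Propagation through well-filled grid cells is also standard [2], [14]. Each of the next three statements holds for all sufficiently small $c_0$, and the constants $\epsilon$ and $K$ do not depend on $c_0$.

**Proposition 3 (Small Clusters).** There is $\epsilon\in(0,1/2)$ such that w.h.p., for every seed, no stalled cluster with two or more nodes has diameter at most $\epsilon r$. Moreover, w.h.p. $r<\rho_k^{\rm deg}\le r_1$.

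*Proof:* See Appendix C-B. ∎

**Proposition 4 (Large Clusters).** There is $K$ such that w.h.p. node 1 and its neighbors contain a seed whose stalled clusters all have diameter at most $Kr$.

*Proof:* See Appendix C-C. ∎

**Proposition 5 (Intermediate Clusters).** For these $\epsilon$ and $K$, w.h.p. no seed leaves a stalled cluster with diameter in $(\epsilon r,Kr]$.

*Proof:* See Appendix C-D. ∎

*Proof of Theorem 1:* Take the seed of Proposition 4. By Propositions 3–5, w.h.p. every stalled cluster is a single node, so no two inactive nodes are adjacent in $G(r_1)$. Also $G(r)\subseteq G(\rho_k^{\rm deg})\subseteq G(r_1)$. In $G(\rho_k^{\rm deg})$, each inactive node therefore has at least $k$ neighbors, and all of them are active. Appending the inactive nodes to the activation order shows that $\rho_k^{\rm lat}\le\rho_k^{\rm deg}$. Proposition 1 gives the remaining equalities. ∎

### B. The Edge Count Regime

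A graph on $n\ge k$ nodes that is rigid in $\mathbb R^k$ has at least $kn-\binom{k+1}2$ edges. For large $k$, this requirement overtakes the minimum degree.

**Theorem 2.** Let $\nu$ be uniform on the torus and $\log n\ll k\ll n^{1/(d+1)}$. Then, in probability,

$$\frac{nv_d(\rho_k^{\rm deg})^d}{k}\to1,\qquad \frac{nv_d(\rho_k^{\rm rig})^d}{k}\to2 .$$

*Proof:* See Appendix D. ∎

In particular, the order $\log n$ in Theorem 1 cannot be increased.

In an Erdős–Rényi graph of logarithmic degree, the largest dimension of rigidity is asymptotically the smaller of the minimum degree and half the mean degree. The two cross at mean degree $2\log n/(1-\log2)$ [9]. The same rule fails for planar geometric networks.

**Proposition 6.** Let $\nu$ be uniform on the two-dimensional torus, and let $\Delta:=n\pi r^2=2\log n/(1-\log2)$. There is $\zeta>0$ such that w.h.p. the following hold. The minimum degree and half the average degree of $G(r)$ are both at least $(1/2-o(1))\Delta$, but $G(r)$ is not rigid in dimension $\lceil(1/2-\zeta)\Delta\rceil$.

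*Proof:* See Appendix E. ∎

The obstruction is a wide disc in which the density of nodes is slightly below average.

## V. Discussions

### A. The Unit Square

For uniform nodes in the square, the law of the minimum degree is known [10, Ch. 8], [15]. If $k\ge2$ is fixed and $n\pi r^2=\log n+(2k-3)\log\log n+t$, then

$$\mathbb P\{\rho_k^{\rm deg}\le r\}\to\exp\Big(-\mathbb 1\{k=2\}\,e^{-t}-\frac{2^{2-k}\sqrt\pi}{(k-1)!}\,e^{-t/2}\Big).$$

Theorem 1 with $k=2$ and $k=3$ then answers the question of [6].

**Corollary 1.** For uniform nodes in the unit square and every real $t$,

$$\mathbb P\{n\pi(\rho_2^{\rm rig})^2\le\log n+\log\log n+t\}\to\exp\big(-e^{-t}-\sqrt\pi\,e^{-t/2}\big),$$

$$\mathbb P\{n\pi(\rho_2^{\rm glob})^2\le\log n+3\log\log n+t\}\to\exp\big(-\tfrac{\sqrt\pi}4\,e^{-t/2}\big).$$

### B. Computing the Positions

**Corollary 2.** Let $\Omega\subset\mathbb R^d$ satisfy Condition 1. W.h.p. the following hold for all $r$ with $nr^d\le C\log n$, where $C$ is any fixed constant. If $r<\rho_{d+1}^{\rm deg}$, the measured distances do not determine the positions up to congruence. If $r\ge\rho_{d+1}^{\rm deg}$, they do, and the positions can be computed with $O(n\log^{d+2}n)$ arithmetic operations and square roots.

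*Proof:* The positions are almost surely in general position, so Proposition 1 and Theorem 1 give the two statements on uniqueness. W.h.p. all degrees are $O(\log n)$. Try each of the $O(\log^{d+1}n)$ seeds formed from node 1 and its neighbors, at a cost of $O(n\log n)$ each. By the proof of Theorem 1, one of them activates all nodes. Place its simplex, and locate each further node by a $d\times d$ linear system as in Appendix A. ∎

Appendix A also shows that the distances then have no other realization in any higher dimension. The semidefinite relaxation of the distance equations is therefore exact from the same radius on.

### C. The Fisher Information Matrix

Let $\Omega\subset\mathbb R^d$, and let the ranges have independent Gaussian errors with variances $\sigma_{ij}^2$. The Fisher information for the positions is the quadratic form

$$(u_1,\dots,u_n)\mapsto\sum_{ij\in G(r)}\frac{\big((X_i-X_j)\cdot(u_i-u_j)\big)^2}{\sigma_{ij}^2\,|X_i-X_j|^2}.$$

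Its kernel consists of the velocities that preserve all link lengths. By Theorem 1 with $k=d$, w.h.p. this kernel reduces to the rigid motions exactly at $r=\rho_d^{\rm deg}$. For $\rho_d^{\rm deg}\le r<\rho_{d+1}^{\rm deg}$, the Cramér–Rao bound for the relative positions is therefore finite, although some node still has a mirror ambiguity.

## VI. Conclusion

In a random geometric network, rigidity, unique localizability and efficient localization each begin with the link that removes the last node of insufficient degree. This holds in all Lipschitz regions and in dimensions up to a multiple of $\log n$. On the torus, the edge count takes over for $\log n\ll k\ll n^{1/(d+1)}$. We have not determined the threshold when $k/\log n$ is a large constant, or for larger $k$ than Theorem 2 allows. Proposition 6 shows that the first of these cases involves a third mechanism.

## Appendix A: Proof of Proposition 1

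Suppose that some node has at most $k-1$ neighbors. They separate it from the rest, so the graph is not $k$-connected. In $\mathbb R^k$, give this node a nonzero velocity orthogonal to its edges and keep the other nodes still. These span $\mathbb R^k$ affinely, so the motion is not a rigid motion. In $\mathbb R^{k-1}$, reflect the node in the hyperplane through $k-1$ other nodes that include its neighbors. This preserves all edge lengths. By general position, it changes the distance to any remaining node.

Now take a $k$-lateration graph. Its first $k+1$ nodes form a clique, and adding a node with $k$ neighbors preserves $k$-connectivity. In $\mathbb R^k$ this clique is an infinitesimally rigid simplex. Each later node has $k$ linearly independent edge directions to earlier nodes, and these determine its velocity.

Finally, let $x_i\in\mathbb R^{k-1}$ be in general position. Let $y_i\in\mathbb R^N\supseteq\mathbb R^{k-1}$ have the same edge lengths. After an isometry, $y_i=x_i$ for the first $k$ nodes. Suppose this holds for all nodes before $i$. Then $|y_i-x_j|^2=|x_i-x_j|^2$ for $k$ affinely independent points $x_j$. The differences of these equations form a nonsingular linear system, which shows that the projection of $y_i$ to $\mathbb R^{k-1}$ is $x_i$. Any one of the equations then gives $y_i=x_i$. ∎

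## Appendix B: Proofs of Results in Section III

### A. Lemma 1

Let $s=|x-y|>0$, $v=(y-x)/s$ and $e=e_z$. Each $u_0\in B(e+av,a/2)$ satisfies

$$|u_0-e|\le2a,\qquad \tfrac12\le|u_0|\le2,\qquad u_0\cdot v\ge a/2.$$

The directions $u=u_0/|u_0|$ fill a spherical set of measure at least $c$, and they satisfy $u\cdot v\ge a/4$. By (1), $y+tu\in\Omega$ for $0\le t\le r$. Moreover,

$$|y+tu-x|\ge(y+tu-x)\cdot u\ge t+as/4 .$$

Hence $y+tu\notin B(x,r)$ whenever $r-\frac a4\min\{s,r\}<t\le r$. Integration in polar coordinates about $y$ gives the bound. ∎

### B. Proposition 2

Take $e=e_z$ for some $z\in T$, and measure height along $e$. Let $x$ be a lowest point of $T$. For $h\perp e$, let $\ell_h$ be the line $x+h+\mathbb Re$. Let $\sigma(h)$ and $\beta(h)$ be the lengths of its intersections with the shell $\Omega\cap T^r\setminus T$ and with $\Omega\cap B(x,r)$. We have to bound $\int(\sigma-\beta)\,dh$ from below.

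Choose $y\in T$ with $|y-x|\ge\epsilon r/2$. Since $y$ is not lower than $x$, Lemma 1 shows that $V=\Omega\cap B(y,r)\setminus B(x,r)$ has volume at least $c_1\epsilon r^d/2$. Put $P=\{h:\ell_h\cap T\ne\emptyset\}$.

If $h\notin P$, the shell contains $\ell_h\cap\Omega\cap(B(x,r)\cup B(y,r))$. Thus

$$\sigma(h)-\beta(h)\ge\operatorname{length}(\ell_h\cap V). \tag{6}$$

If $h\in P$, the shell contains two disjoint pieces of $\ell_h$. The first is the part of $\ell_h\cap\Omega\cap B(x,r)$ strictly lower than $x$. The second is the segment of length $r$ just above the highest point of $\ell_h\cap T$, which lies in $\Omega$ by (1). The part of $\ell_h\cap B(x,r)$ not lower than $x$ has length $\sqrt{(r^2-|h|^2)_+}$. Therefore

$$\sigma(h)-\beta(h)\ge r-\sqrt{(r^2-|h|^2)_+}\ge\frac{\min\{|h|,r\}^2}{2r}. \tag{7}$$

In particular, $\sigma\ge\beta$ everywhere.

Suppose that the $(d-1)$-dimensional measure of $P$ is at most $c_1\epsilon r^{d-1}/8$. Each line meets $V$ in length at most $2r$, so the lines with $h\in P$ carry at most $c_1\epsilon r^d/4$ of its volume. Integrating (6) gives a gain of at least $c_1\epsilon r^d/4$.

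Otherwise, at least half of $P$ lies in $\{|h|\ge c(\epsilon)r\}$. Integrating (7) over this part gives a gain of at least $c'(\epsilon)r^d$. ∎

## Appendix C: Proofs of Results in Section IV-A

### A. Counting Estimates and the Choice of Radius

Write $\Lambda=nr^d$, $m(x)=n\nu(B(x,r))$ and $p=p_r$. Assume $\Lambda=O(\log n)$ and $k\le\log n$. Let $N(A)$ count the points in $A$ among $n'\in\{n-2,n-1,n\}$ independent samples. This allows us to condition on one or two positions.

Take boundedly many disjoint sets $A_i$ of total measure $\tau=O(r^d)$, and integers $j_i\ge0$ with sum $J=O(\log n)$. We have $n'!/(n'-J)!\sim n^J$ and $(1-\tau)^{n'-J}\sim e^{-n\tau}$. The multinomial formula therefore gives, uniformly,

$$\mathbb P\{N(A_i)=j_i\ \forall i\}=(1+o(1))\prod_i e^{-n\nu(A_i)}\frac{(n\nu(A_i))^{j_i}}{j_i!}. \tag{8}$$

In particular, for large $n$,

$$p(x)\ge\tfrac12e^{-m(x)}\max\Big\{1,\frac{m(x)^{k-1}}{(k-1)!}\Big\}. \tag{9}$$

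For any $A$, any $J$ and $0<t<1$, Markov's inequality applied to $t^{N(A)}$ gives

$$\mathbb P\{N(A)\le J\}\le e^2\,t^{-J}e^{-(1-t)n\nu(A)}. \tag{10}$$

Given $C_0,\xi>0$, choose $t\le\xi/(2C_0)$ and then $\kappa>0$ with $\kappa\log(1/t)\le\xi/2$. This yields

$$\mathbb P\{N(A)\le\kappa\Lambda\}\le e^2e^{-n\nu(A)+\xi\Lambda}\qquad\text{whenever }\nu(A)\le C_0r^d. \tag{11}$$

By (2) and (9), $w\ge\sqrt n/2$ at $\Lambda=b_0\log n$ if $b_0$ is small. By (2) and (10) with $t=1/2$, $w=O(1/n)$ at $\Lambda=b_1\log n$ if $b_1$ is large. Since $w$ is continuous, some $r$ satisfies (5).

We fix this $r$ for the rest of the appendix. Then $k/\Lambda\le c_0/b_0$, and $r_1\le Lr$ with $L=(b_1/b_0)^{1/d}$.

### B. Proposition 3

Call two nodes at $x$ and $y$ a *deficient pair* if $s=|x-y|\le\epsilon r$ and each has at most $k-1$ neighbors outside $Z=B(x,s)\cup B(y,s)$. By (3), two nodes that realize the diameter of a stalled cluster of diameter at most $\epsilon r$ form a deficient pair. We show that the expected number of such pairs tends to zero.

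Condition on $x$ and $y$, and abbreviate $B_x=B(x,r)$. Let $\alpha,\beta,\gamma$ be $n$ times the $\nu$-measures of the disjoint sets

$$(B_x\cap B_y)\setminus Z,\qquad B_x\setminus B_y,\qquad B_y\setminus B_x .$$

Put $\lambda=nsr^{d-1}$. After exchanging $x$ and $y$ if necessary, Lemma 1 gives $\gamma\ge c_2\lambda$, with $c_2$ independent of $\epsilon$. Since $s^d\le\epsilon sr^{d-1}$, we also have

$$\beta+\gamma\le C\lambda,\qquad \alpha\le m(x),\qquad \alpha+\beta\ge m(x)-C\epsilon\lambda .$$

For small $\epsilon$ these imply $\alpha\ge c\Lambda$. Hence $q=k/\alpha$ can be made as small as we wish by reducing $c_0$. Assume $q\le1/2$.

For a deficient pair, the counts in the three sets are $k-1-j$, $u$ and $v$, with $\max\{u,v\}\le j\le k-1$. Note that

$$\frac{\alpha^{k-1-j}}{(k-1-j)!}\le q^j\frac{\alpha^{k-1}}{(k-1)!},\qquad\sum_{j\ge\max\{u,v\}}q^j\le2q^{(u+v)/2}.$$

Summing (8) and using (9), we find that the pair is deficient with probability at most

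$$C\,\frac{\alpha^{k-1}}{(k-1)!}\,e^{-\alpha-\beta-\gamma+\sqrt q(\beta+\gamma)}\le C\,p(x)\,e^{(C\epsilon+C\sqrt q-c_2)\lambda}.$$

Fix $\epsilon$, and then $c_0$, so small that the last exponent is at most $-c_2\lambda/2$. Replacing $p(x)$ by $p(x)+p(y)$ accounts for the possible exchange. The expected number of deficient pairs is then at most

$$C\,w(r)\,n\int_{\mathbb R^d}e^{-c_2n|z|r^{d-1}/2}\,dz\le C\,w(r)\,\Lambda^{1-d}=O\big((\log n)^{3/2-d}\big)=o(1). \tag{12}$$

This proves the first assertion.

Since $w(r_1)\to0$, w.h.p. $\rho_k^{\rm deg}\le r_1$. For the lower bound, let $W$ count the nodes of degree below $k$ in $G(r)$. Split $\mathbb E[W(W-1)]$ according to the distance $s$ between the two nodes.

- If $s\le\epsilon r$, the pair is deficient. By (12), these pairs contribute $o(1)$.
- If $\epsilon r<s\le2r$, then $B_x\cup B_y$ holds at most $2k$ other nodes. By Lemma 1, $n\nu(B_x\cup B_y)\ge m(x)+c\Lambda$ after a possible exchange. For small $c_0$, (11) and (9) bound the probability by $Cp(x)e^{-c\Lambda}$. These pairs contribute at most $Cw(r)\Lambda e^{-c\Lambda}=o(1)$.
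- If $s>2r$, the balls are disjoint, and (8) gives the probability $(1+o(1))p(x)p(y)$. These pairs contribute at most $(1+o(1))w(r)^2$.

Since $\mathbb EW=w(r)\to\infty$, Chebyshev's inequality gives $W>0$ w.h.p. This means $r<\rho_k^{\rm deg}$. ∎

### C. Proposition 4

*1) Bad cells are rare.* Use a grid of closed cubes whose diameter is between $ar/8$ and $ar/4$. On the torus, take the reciprocal of the side to be an integer. A cell is *bad* if it is contained in $\Omega$ and holds fewer than $k$ nodes.

Apply (10) with $t=1/2$ to a union of cells. For small $c_0$, any $M$ given cells are all bad with probability at most $e^2n^{-c_3M}$, where $c_3>0$ depends on neither $M$ nor $c_0$. Fix an integer $M\ge2/c_3$. For each fixed $K'$, there are $O(n)$ sets of $M$ cells in $\Omega$ that meet a common ball of radius $K'r$. Hence w.h.p.

$$\text{every ball of radius }K'r\text{ meets fewer than }M\text{ bad cells.} \tag{13}$$

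The constants $R,\ell,K$ below depend on $M$ but not on $K'$. We take $K'=4\ell/a+K+R$ and assume (13).

*2) Clear points.* Call $x\in\Omega$ *clear* if no bad cell meets $B(x,Rr)$, where $R\ge1$ is fixed in step 3. A *gate* of a clear point $x$ is a cell contained in $\Omega\cap B(x,r/2)$. Every gate holds at least $k$ nodes. Call $x$ *reached* if all nodes in one of its gates become active. In that case all nodes in $B(x,r/2)$ become active, including those in its other gates.

Set $\ell=3M(2R+1)$. For $z\in\Omega$, the segment from $z$ to $z+(\ell r/3)e_z$ lies in $\Omega$. Each bad cell prevents a part of length at most $(2R+1)r$ from being clear. By (13), the segment contains a clear point. Thus every point of $\Omega$ is within $\ell r/3$ of a clear point. Since $\Omega$ is connected, any two clear points are joined by a chain of clear points with steps of length at most $\ell r$.

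*3) Propagation.* Let $x,y$ be clear with $|x-y|\le\ell r$. We show that $y$ is reached if $x$ is. Put

$$e=e_x,\qquad H=2\ell r/a,\qquad D=B(x+He,\ell r).$$

For $z\in D$ and $u\in\{x,y\}$, we have $|z-u-He|\le aH$. By (1),

$$B\big(u+\theta(z-u),\,a\theta H\big)\subseteq\Omega,\qquad0\le\theta\le1 .$$

So every cell that meets the part $\theta\ge r/(4H)$ of the segment $[u,z]$ is contained in $\Omega$. A cell containing the first point of this part is within $(1+2a)r/4$ of $u$, so it is a gate of $u$.

A bad cell has diameter at most $r$ and lies at distance at least $Rr$ from $u$. It meets $[u,z]$ only if the direction of $z-u$ lies in a spherical cap of radius $C/R$. Such $z\in D$ occupy volume at most $CR^{1-d}H^d\le CR^{1-d}|D|$, where the last constant depends only on $a$ and $d$.

All these segments lie in $B(x,2H)$, which meets fewer than $M$ bad cells. Fix $R$ so that $2MCR^{1-d}<1$. Then there is $z\in D$ for which neither segment meets a bad cell. Along the two segments we obtain a sequence of touching cells from a gate of $x$ to a gate of $y$, each holding at least $k$ nodes. The union of two touching cells has diameter at most $r$, so activation passes along the sequence.

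*4) The seed.* W.h.p. the cell of $X_1$ is contained in $\Omega$. Conditionally on $X_1$, the probability that $X_1$ is not clear is $O(n^{-c_3})$. So w.h.p. the cell of $X_1$ is a gate of $X_1$. Take any $k$ nodes in this cell as the seed. Then $X_1$ is reached, and by steps 2 and 3 so is every clear point. Each inactive node is therefore within $Rr$ of a bad cell.

Put $K=M(2R+L+2)$, and suppose that a stalled cluster has diameter above $Kr$. It contains a path, with steps of length at most $Lr$, from some node $x_0$ to a node farther than $Kr$ from $x_0$. For $j=0,\dots,M-1$, take the first node of the path at distance at least $j(2R+L+2)r$ from $x_0$. These $M$ nodes lie in $B(x_0,Kr)$ and are at least $(2R+2)r$ apart. The bad cells near them are therefore distinct, which contradicts (13). ∎

### D. Proposition 5

Use a finer grid of closed cubes with diameter between $\eta r/2$ and $\eta r$, and put $r'=(1-2\eta)r$. Let $\mathcal T$ be the deterministic family of sets $T$ that are intersections of $\Omega$ with unions of cells and satisfy $\epsilon r\le\operatorname{diam}T\le(K+2)r$. For $T\in\mathcal T$, let $U(T)$ be the union of the cells that meet $\Omega\cap T^{r'}\setminus T$. It consists of at most $C_1=C_1(K,\eta)$ cells.

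Suppose that a stalled cluster $S$ has diameter in $(\epsilon r,Kr]$. Let $T\in\mathcal T$ be formed by the cells that contain nodes of $S$. Each cell of $U(T)$ has a point in $\Omega\setminus T$, so it contains no node of $S$. It also lies entirely within distance $r'+2\eta r=r$ of some node of $S$. By (3), it holds fewer than $k$ nodes. Thus

$$N(U(T))\le C_1k. \tag{14}$$

We show that w.h.p. (14) fails for all $T\in\mathcal T$.

Let $x_T\in T$ be the point given by Proposition 2 at radius $r'$. For $x\in\Omega\cap B(x_T,\eta r)$,

$$|\Omega\cap B(x,r)|\le|\Omega\cap B(x_T,r')|+C\eta r^d .$$

By uniform continuity, $f=f(x_T)+o(1)$ within distance $(K+4)r$ of $x_T$. Fix $\eta$ small compared with $g$, and put $\xi=g\min f/8$. For large $n$, (4) then gives

$$n\nu(U(T))\ge m(x)+2\xi\Lambda\qquad\text{for all }x\in\Omega\cap B(x_T,\eta r).$$

Now take $c_0$ so small that $C_1k\le\kappa\Lambda$, with $\kappa$ as in (11). By (11) and (9), the probability of (14) is at most $Ce^{-\xi\Lambda}p(x)$ for each such $x$. Averaging over $x$ and using (2), it is at most

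$$Ce^{-\xi\Lambda}\,r^{-d}\int_{B(x_T,\eta r)}p\,d\nu .$$

Each point lies in $B(x_T,\eta r)$ for a bounded number of $T\in\mathcal T$. The sum over $\mathcal T$ is therefore at most $Ce^{-\xi\Lambda}w(r)/\Lambda=o(1)$. ∎

## Appendix D: Proof of Theorem 2

We use three standard facts about the generic rigidity matroid in $\mathbb R^k$ [16, Sec. 11.1].

- (R1) Joining a new node to $k$ old nodes preserves independence.
- (R2) Deleting an edge $xy$ and joining a new node to $x$, $y$ and $k-1$ other old nodes preserves independence.
- (R3) The union of two rigid graphs with at least $k$ common nodes is rigid.

The use of (R1) and (R2) to count rank along an ordering of the nodes is taken from Villányi [7]; see also [9].

Let $\Delta=nv_dr^d$ be a fixed multiple of $k$. Then $\Delta\gg\log n$ and $kr\to0$. For each fixed $\eta$, Chernoff's bound shows that w.h.p. every cell of the grid in Appendix C-D holds $1+o(1)$ times its expected number of nodes. Approximating by cells, w.h.p.

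$$N(A)=n|A|+o(k)\quad\text{uniformly over convex sets }A\text{ of diameter at most }2r. \tag{15}$$

In particular, all degrees are $(1+o(1))\Delta$, which gives the limit for $\rho_k^{\rm deg}$.

Fix $\zeta\in(0,1)$. If $\Delta=(2-\zeta)k$, there are $(1-\zeta/2+o(1))kn$ edges, which is too few for rigidity. It remains to prove rigidity for $\Delta=(2+\zeta)k$.

Call a set of nodes *linked* if all its pairs lie in the matroid closure of the edge set of $G(r)$. By (R3), two linked sets with $k$ common nodes have a linked union. In particular, a node with $k$ neighbors in a linked set can be added to it.

*1) Most half-balls are linked.* Order the nodes by their first coordinate in $[0,1)$. Let $B^-(x)$ be the half of $B(x,r)$ with smaller first coordinate, taken in a local chart. By (15), it holds more than $k$ nodes. W.h.p. at most $2nr$ nodes have first coordinate below $r$; call them *early*. For any other node $i$, all nodes in $B^-(X_i)$ precede $i$. Call such a node $i$ *regular* if the nodes in $B^-(X_i)$ form a linked set.

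Add the nodes in order. By (R1), each node that is not early raises the rank by at least $k$. If it is not regular either, some pair $xy$ in its half-ball lies outside the closure of the earlier edges. Add $xy$ to a basis of those edges and apply (R2). This shows that the rank rises by at least $k+1$.

The final rank is at most $kn$. Hence at most $2knr$ nodes are neither early nor regular, and all but $o(n)$ nodes are regular.

*2) A large linked ball.* Choose $\eta<1/4$ so small that, by (15), $B^-(x)\cap B^-(x')$ holds at least $k$ nodes whenever $|x-x'|\le2\eta r$. All but a vanishing fraction of the cells contain a regular node. So for any fixed $K$ there is a cubic block of cells, containing a ball $B(z,(K+2)r)$, in which every cell has a regular node. Select one in each cell.

The half-balls of the nodes selected in touching cells share at least $k$ nodes. The union of all the selected half-balls is therefore linked. It contains each node $y\in B(z,Kr)$, because $y$ lies in the half-ball of the node selected in the cell of $y+(r/2,0,\dots,0)$.

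*3) Growth.* Let $A$ be a maximal linked set containing this union, and lift the nodes periodically to $\mathbb R^d$. Suppose that all nodes with a lift in $B(z,t)$ belong to $A$, where $t\ge Kr$. If $|y-z|\le t+\eta r$, then

$$|B(y,r)\cap B(z,t)|\ge\big(\tfrac12-C\eta-C/K\big)v_dr^d .$$

For small $\eta$ and large $K$, (15) shows that this set holds more than $k$ nodes. A node at $y$ thus belongs to $A$. Increasing $t$ in steps of $\eta r$ shows that $A$ contains every node. The closure is the complete graph, so $G(r)$ is rigid in $\mathbb R^k$. ∎

## Appendix E: Proof of Proposition 6

Let $\psi(t)=1-t+t\log t$. Then $\psi(1/2)=(1-\log2)/2>0.153$ and $\Delta\psi(1/2)=\log n$. For fixed $t<1/2$, Chernoff's bound shows that a given node has degree at most $t\Delta$ with probability at most $e^{-(1+o(1))\Delta\psi(t)}=o(1/n)$. The edges on the torus are pairwise independent, so the average degree is $(1+o(1))\Delta$ w.h.p. This proves the statements on degrees.

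Fix a large $K$, put $\delta=1/(2K)$, and use the grid of Appendix C-D with small $\eta$. A *patch* is a square block of cells of a fixed size, large enough to contain the concentric disc of radius $(K+2)r$. Its *inner cells* are those whose centers lie in the concentric disc of radius $Kr$. Let $\mu$ be the expected number of nodes in a cell. Call the patch *thinned* if each inner cell holds $\lfloor(1-\delta)\mu\rfloor$ nodes and each other cell holds $\lfloor\mu\rfloor$.

By (8) and Stirling's formula, a patch is thinned with probability

$$\exp\big(-(K^2\psi(1-\delta)+o_\eta(1)+o(1))\Delta\big),$$

where $o_\eta(1)\to0$ as $\eta\to0$ with $K$ fixed. As $K\to\infty$, we have $K^2\psi(1-\delta)\to1/8<0.82\,\psi(1/2)$. For large $K$ and small $\eta$, the probability is thus at least $n^{-0.9}$. There are at least $cn/\log n$ disjoint patches. By (8), their joint probabilities factorize in pairs up to $1+o(1)$. By Chebyshev's inequality, w.h.p. some patch is thinned.

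Let $S$ be the set of nodes in its inner cells. Let $\chi$ be the fraction of $B(x,r)$ lying outside a disc of radius $Kr$, averaged over $x$ in that disc. A half-disc of radius $r$ has first moment $2r^3/3$ about its diameter. Hence, as $K\to\infty$,

$$\chi\sim\frac{2\pi Kr\cdot2r^3/3}{\pi K^2r^2\cdot\pi r^2}=\frac4{3\pi K}.$$

Counting edges cell by cell, the number $e(S)$ of edges with at least one end in $S$ satisfies

$$\frac{e(S)}{\Delta|S|}=\tfrac12(1-\delta)(1-\chi)+\chi+o_\eta(1)+o(1)=\tfrac12\big(1-\delta+\chi+\delta\chi\big)+o_\eta(1)+o(1).$$

Since $4/(3\pi)<1/2$, we can fix $K$ and then $\eta$ so that the right side is below $1/2-\zeta$ for some $\zeta>0$ and all large $n$.

For $k=\lceil(1/2-\zeta)\Delta\rceil$, this gives $e(S)<k|S|$. The rank of $G(r)$ in the rigidity matroid of $\mathbb R^k$ is then at most

$$k(n-|S|)-\binom{k+1}2+e(S)<kn-\binom{k+1}2 .$$

So $G(r)$ is not rigid in $\mathbb R^k$. ∎
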